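# The threshold for vortices in attractive Bose gases in a rotating anharmonic trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo, Li and Luo studied ground states of an attractive two-dimensional Bose gas in a quadratic-plus-quartic trap, as the coupling $a$ increases to the collapse value $a^*$. For rotation speeds $\Omega=C_0(a^*-a)^{-\beta}$ with $0\le\beta<1/6$, they excluded vortices from a large disc. We prove that ground states have no zeros in the whole plane whenever $\Omega\le c(a^*-a)^{-1/2}$. We also prove that this order is sharp: for $\Omega\ge C(a^*-a)^{-1/2}$, every ground state has vortices, and its winding number around the trap is $\Omega+O(\Omega^{1/2}(a^*-a)^{-1/4})$.

## 1. Introduction

Let $Q$ be the positive radial $H^1$ solution of $-\Delta Q+Q=Q^3$ in $\mathbb R^2$, and let $a^*=\|Q\|_2^2$. For $0<a<a^*$ and $\Omega>0$, a *ground state* is a minimizer, subject to $\|u\|_2=1$, of

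$$
F_{a,\Omega}(u)=\int_{\mathbb R^2}|(\nabla-i\Omega x^\perp)u|^2+\frac{\Omega^2}{8}(|x|^2-1)^2|u|^2-\frac a2|u|^4\,dx,
$$

where $x^\perp=(-x_2,x_1)$. Ground states exist [3, Theorem 1.1]. Each satisfies, for some $\mu\in\mathbb R$,

$$
(-i\nabla-\Omega x^\perp)^2u+\frac{\Omega^2}{8}(|x|^2-1)^2u-a|u|^2u=\mu u .
$$

Throughout we write $\sigma=a^*-a$.

### Previous results

To our knowledge, the best previous result on vortices near collapse in this model is that of Guo, Li and Luo [1, Theorem 1.1]. If $\Omega=C_0\sigma^{-\beta}$ with $0\le\beta<1/6$, then for small $\sigma$ ground states have no zeros in the disc $|x|\le C\sigma^{-(1-6\beta)/20}$.

For the trap $|x|^2$, where the ground state near collapse is radial, Guo, Luo and Yang [3] excluded vortices from the whole plane. Guo [4] treated anisotropic harmonic traps. For a ring-shaped trap and fixed $\Omega$, Guo, Li, Luo and Peng [2] proved uniqueness and symmetry results for solutions concentrating on the ring. They explicitly leave open whether these planar solutions are vortex-free.

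Correggi, Guo and Luo [5] recently studied $F_{a,\Omega}$ as $\Omega\to\infty$, with $a$ fixed or tending to zero. They obtain giant vortex states for weak coupling, of order at most $\Omega^{-1/2}$, and localized states for stronger coupling. We know of no previous proof that ground states near collapse can have vortices.

### New results

**Theorem 1.** There are constants $\sigma_0,c_*,C_*,C>0$ such that the following holds for all $0<\sigma<\sigma_0$, all $\Omega>0$ and every ground state $u$.

1. If $\Omega\le c_*\sigma^{-1/2}$, then $u(x)\neq0$ for every $x\in\mathbb R^2$.
2. If $\Omega\ge C_*\sigma^{-1/2}$, then the zeros of $u$ are isolated, and some have positive degree. More precisely, there is a Jordan curve $\Gamma$ around the origin, within distance $C(\Omega\sqrt\sigma)^{-1/4}$ of the unit circle, on which $u\ne0$ and
$$
|\deg(u,\Gamma)-\Omega|\le C\,\Omega^{1/2}\sigma^{-1/4}\le \Omega/2 .
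$$

For $\Omega=C_0\sigma^{-\beta}$, the disc of [1] is thus replaced by the whole plane, and the range $\beta<1/6$ by $\beta<1/2$. Vortices exist for every $\beta>1/2$. At $\beta=1/2$ they are absent for small $C_0$ and present for large $C_0$. We do not determine what happens for $c_*<\Omega\sqrt\sigma<C_*$.

Part 1 follows from a statement that does not use minimality.

**Theorem 2.** Let $0<\varepsilon_n\to0$, and let $b_n\in\mathbb R$ satisfy $b_n/\varepsilon_n\to0$. Let $\mathcal P_n$ be real polynomials on $\mathbb R^2$ of degree at most three whose coefficients tend to zero. Suppose that $v_n$ vanishes at infinity and solves

$$
(-i\nabla-b_nx^\perp)^2v_n+\big(1+\varepsilon_n^4|x|^4+\mathcal P_n(\varepsilon_nx)\big)v_n=|v_n|^2v_n ,\tag{1.1}
$$

and that $v_n\to Q$ uniformly. Then $v_n$ has no zeros for large $n$.

This also answers the question in [2]. With $\kappa=\sqrt{-\mu_a}\to\infty$ and $|x_a|\to1$, the rescaled concentrating solutions of that paper solve (1.1) with

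$$
b=\frac{\Omega}{2\kappa^2},\qquad \varepsilon=\kappa^{-3/2},\qquad \mathcal P(y)=\big(|y+\kappa^{-1/2}x_a|^2-\kappa^{-1}\big)^2-|y|^4 .
$$

They are therefore zero-free near collapse. Concentration may be understood uniformly or in $H^1$, since the latter implies the former by the argument in Section 2.

### Method

For Theorem 2 we construct the logarithm of the solution outside a fixed disc, by a contraction argument in a space of functions analytic in the angle. The width of analyticity varies with the radius, in the spirit of Foias and Temam [8].

For part 2 of Theorem 1 we bound $|u|$ from below along the ring by testing the equation against a complex WKB function. This needs an Agmon estimate with a phase-space weight (see [11] for this technique). That magnetic fields improve decay in the presence of analyticity goes back to Erdős [9] and Nakamura [10]. We then control the phase by complexification and Jensen's formula, as Donnelly and Fefferman [12] did for nodal sets. Section 2 follows the blow-up arguments of [1, 6, 7].

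### Standard facts

**(F1)** We have $\|\nabla Q\|_2^2=a^*$ and $\|Q\|_4^4=2a^*$, and $Q$ decays exponentially. The sharp Gagliardo–Nirenberg inequality is $a^*\|f\|_4^4\le2\|f\|_2^2\|\nabla f\|_2^2$. If $f_n\ge0$ and these three norms of $f_n$ converge to those of $Q$, then a subsequence converges to $Q$ in $H^1$ after translations [13].

**(F2)** For smooth real $A$, the diamagnetic inequality $|\nabla|f||\le|(\nabla-iA)f|$ holds. If $(-i\nabla-A)^2f+Pf=g$ with $P$ real, then $-\Delta|f|+P|f|\le|g|$ in distributions (Kato's inequality).

**(F3)** Let $Z$ be a smooth bounded solution of a real system $\mathcal LZ=F(\xi,Z)$ in a ball. Here $\mathcal L$ is a scalar uniformly elliptic second-order operator, $F$ is polynomial in $Z$, and all coefficients are bounded and holomorphic in a complex neighbourhood of the ball. Then $Z$ has a bounded holomorphic extension near the centre. The radius and the bound depend only on these data and on $\|Z\|_\infty$ [14].

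**(F4)** The zero set of a nonzero real-analytic function on $\mathbb R^2$ is a locally finite graph in which every vertex has even, possibly zero, valence [15].

We argue along sequences and usually omit the index $n$. Statements are for large $n$, and the constants $c,C>0$ do not depend on $n$.

## 2. Blow-up at arbitrary rotation speed

When $\mu<0$, put

$$
\kappa=\sqrt{-\mu},\qquad b=\Omega/\kappa^2,\qquad \delta=\Omega/\kappa,\qquad U(X)=\sqrt a\,\kappa^{-1}u(X/\kappa).
$$

Then

$$
HU=|U|^2U,\qquad H=(-i\nabla-bX^\perp)^2+1+W^2,\qquad W=\frac{b}{\sqrt8\,\kappa}(|X|^2-\kappa^2).\tag{2.1}
$$

**Lemma 3.** Consider ground states with $\sigma_n\to0$ and arbitrary $\Omega_n>0$. Then $\mu<0$ and

$$
\sigma\kappa^2\asymp\Omega^2(\kappa^{-2}+\kappa^{-4}).\tag{2.2}
$$

Along a subsequence, after multiplication by constant phases, there are points $z=z_n$ with

$$
|z|+\big||z|^2-\kappa^2\big|\le C(1+\kappa)\tag{2.3}
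$$

such that $v(x)=e^{-ibx\cdot z^\perp}U(z+x)$ converges uniformly to $Q$. For every $\lambda<1$,

$$
|v(x)|\le C_\lambda e^{-\lambda|x|}.\tag{2.4}
$$

For each large $n$, the zeros of $U$ are isolated, and $U$ and its derivatives decay faster than any exponential.

**Proof.** *The scale.* Set $I=F_{a,\Omega}(u)$ and

$$
K=\|(\nabla-i\Omega x^\perp)u\|_2,\qquad M=\|(|x|^2-1)u\|_2,\qquad N=\tfrac a2\|u\|_4^4 .
$$

Define $\ell>0$ by $\sigma\ell^2=\Omega^2(\ell^{-2}+\ell^{-4})$. For $|x_0|=1$, the trial function $(a^*)^{-1/2}\ell Q(\ell(x-x_0))e^{i\Omega x\cdot x_0^\perp}$ gives $I\le C\sigma\ell^2$. By (F1) and (F2),

$$
I=K^2-N+\frac{\Omega^2M^2}{8}\ge\frac{\sigma}{a^*}K^2+\frac{\Omega^2M^2}{8}.
$$

Hence $K\le C\ell$ and $M\le C(\ell^{-1}+\ell^{-2})$.

The vector field $\mathcal X=x(|x|^2-1)/(|x|^2+1)$ satisfies $|\mathcal X|\le\frac12||x|^2-1|$ and $|\operatorname{div}\mathcal X-1|\le3||x|^2-1|$. Integrating $|u|^2\operatorname{div}\mathcal X$ by parts gives $1\le KM+3M$. Thus $K\ge c\ell$ when $\ell$ exceeds a fixed constant. For bounded $\ell$ we have $\|xu\|_2^2\le1+M\le C\ell^{-2}$, and Heisenberg's inequality $1\le K\|xu\|_2$ again gives $K\ge c\ell$.

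Since $\mu=I-N$ and $0\le K^2-N\le I\le C\sigma K^2$, both $N$ and $-\mu$ equal $K^2(1+O(\sigma))$. This proves (2.2). In particular,

$$
\Omega(1+\kappa)\kappa^{-3}\le C\sqrt\sigma .\tag{2.5}
$$

*Convergence.* We have $\|U\|_2^2\to a^*$, $\|U\|_4^4\to2a^*$ and $\|(\nabla-ibX^\perp)U\|_2^2\to a^*$. By (F1) and (F2), we can choose $z$ so that $|v|\to Q$ in $H^1$. Since $b\to0$, a subsequence of $v$ converges weakly in $H^1_{\rm loc}$. Its limit has modulus $Q$ and Dirichlet integral at most $\|\nabla Q\|_2^2$. The limit therefore has constant phase, and we may take it to be $Q$.

Next,

$$
\int(|x+z|^2-\kappa^2)^2|v|^2=a\kappa^4M^2\le C(1+\kappa)^2 .
$$

Equivalence of norms on quadratic polynomials gives (2.3). By (2.5), the coefficients of the polynomial $W(z+x)$ tend to zero. Elliptic regularity now gives $v\to Q$ in $C^\infty_{\rm loc}$.

*Decay.* Kato's inequality gives $|v|\le(1-\Delta)^{-1}|v|^3$. The kernel of $(1-\Delta)^{-1}$ lies in $L^2$, and $|v|^3\to Q^3$ in $L^2$. Hence $|v|\le Q+o(1)$ uniformly, so $v\to Q$ uniformly. Outside a fixed disc we have $|v|^2\le1-\lambda^2$, and comparison with $e^{-\lambda|x|}$ yields (2.4). For fixed $n$, the same comparison gives arbitrarily fast exponential decay, because $W^2\to\infty$. Local elliptic estimates extend this to derivatives.

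*Zeros.* Every component of $\{U\neq0\}$ contains a local maximum of $|U|$, and $|U|\ge1$ there by Kato's inequality. All such points lie in a disc of fixed radius about $z$, on which $U\ne0$. Thus $\{U\ne0\}$ is connected. It is also dense, because $U$ is real-analytic. If the zero set contained an arc, then by (F4) it would contain a Jordan curve or a properly embedded line. Either would disconnect $\{U\ne0\}$. So the zeros are isolated. ∎

## 3. Absence of zeros

We first prove Theorem 2.

### 3.1. The equation for the logarithm

Replacing $v(x)$ by $\lambda^{-1}v(x/\lambda)$ with $\lambda^2=1+\mathcal P(0)$ preserves the hypotheses. So we may assume $\mathcal P(0)=0$. By elliptic regularity, $v\to Q$ in $C^\infty_{\rm loc}$.

Use polar coordinates $(r,\theta)$ on $r\ge R$, where $R\ge32$ will be fixed later. Take $n$ so large that $2R\varepsilon\le1$. In this section the constants $C$ are independent of $R$, and $o(1)$ refers to $n\to\infty$ with $R$ fixed. Put

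$$
q=(1+\varepsilon^4r^4)^{1/2},\qquad S=\int_R^rq,\qquad v_0=Q(R)\Big(\frac{Rq(R)}{rq}\Big)^{1/2}e^{-S},\qquad D=2q+\frac{q'}q .
$$

Then $q\ge\max(1,\varepsilon r,\varepsilon^2r^2)$, $0\le q'/q\le2/r$ and $2q\le D\le3q$. Moreover,

$$
E:=\frac{\Delta v_0}{v_0}-q^2=\frac1{4r^2}+q^{1/2}(q^{-1/2})'',\qquad |E|\le Cr^{-2}.
$$

The function $P=b^2r^2+\mathcal P(\varepsilon x)$ contains only angular modes $|m|\le3$, and $|P|\le o(1)\,\varepsilon rq$.

The function $v_0e^\psi$ solves (1.1) exactly when

$$
L\psi=E-P-2ib\psi_\theta+\psi_r^2+r^{-2}\psi_\theta^2+v_0^2e^{\psi+\bar\psi},\qquad L=-\partial_r^2+D\partial_r-r^{-2}\partial_\theta^2 .\tag{3.1}
$$

We impose the boundary condition $\psi(R,\cdot)=\phi:=\log\big(v(R,\cdot)/Q(R)\big)$. Write $\langle m\rangle=\max(1,|m|)$, and let a subscript $m$ denote the $m$-th Fourier coefficient in $\theta$. Since $\phi\to0$ in $C^3$,

$$
|\phi|_1:=\sum_m\langle m\rangle|\phi_m|=o(1).
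$$

### 3.2. The linear estimate

Define

$$
\nu=\frac{\varepsilon}{100R},\qquad w=1+\nu r^2,\qquad g=\frac wr,\qquad \tau(r)=\int_R^r\Big(\frac1{12t^2}-\nu\Big)\frac{dt}{q(t)} .
$$

The derivative $\tau'$ changes sign at most once, from positive to negative. Since $q\le\sqrt2$ on $[R,2R]$ and $\int_0^\infty q^{-1}\le2/\varepsilon$, we have $\tau(\infty)\ge\frac1{24\sqrt2R}-\frac1{50R}>0$. This and direct estimates give

$$
0\le\tau\le1,\qquad |\tau'|\le\frac1{Rr},\qquad|\tau''|\le\frac3{Rr^2},\qquad g\le q,\qquad w\le2+S.\tag{3.2}
$$

Let $\mathsf X$ and $\mathsf Y$ be the Banach spaces with norms

$$
\|\psi\|_{\mathsf X}=\sum_m\sup_{r\ge R}\frac{e^{|m|\tau}}{g}\Big(|\psi_m'|+\frac{\langle m\rangle}r|\psi_m|\Big),\qquad
\|f\|_{\mathsf Y}=\sum_m\sup_{r\ge R}\frac{e^{|m|\tau}|f_m|}{g^2+\nu rq/\langle m\rangle},
$$

where the $\psi_m$ are $C^1$ and the $f_m$ are continuous.

**Lemma 4.** For $f\in\mathsf Y$ and $|\phi|_1<\infty$, the problem $L\psi=f$, $\psi(R,\cdot)=\phi$ has a unique distributional solution in $\mathsf X$, and

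$$
\|\psi\|_{\mathsf X}\le C(\|f\|_{\mathsf Y}+|\phi|_1).
$$

For $f=E$ and $\phi=0$, we have $\|\psi\|_{\mathsf X}\le C/R$.

**Proof.** The $m$-th mode solves $L_m\psi_m=f_m$, where $L_m=-\partial_r^2+D\partial_r+m^2/r^2$. A homogeneous solution with $\psi_m(R)=0<\psi_m'(R)$ satisfies $\psi_m''\ge2\psi_m'$, so it grows exponentially. This proves uniqueness.

By linearity, it suffices to consider a single mode with real data satisfying

$$
|f_m|\le\big(g^2+\nu rq/\langle m\rangle\big)e^{-|m|\tau},\qquad|\phi_m|\le1/\langle m\rangle .
$$

*The case $m=0$.* Take $\psi_0'(r)=\int_r^\infty e^{-\int_r^tD}f_0(t)\,dt$. We have $|f_0|\le2r^{-2}+3\nu rq$ and $\int_r^\infty tD\,e^{-\int_r^tD}dt\le r+\frac12$. Therefore $|\psi_0'|\le r^{-2}+2\nu r$ and $|\psi_0|\le2w$. If $f=E$ and $\phi=0$, the same formula gives $|\psi_0'|\le Cr^{-2}$ and $|\psi_0|\le C/R$.

*The case $j=|m|\ge1$.* Let $h=we^{-j\tau}$. Then

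$$
e^{j\tau}L_mh=\frac{j^2w}{r^2}-jD\tau'w+(Dw'-w'')+\big(2j\tau'w'+j\tau''w-j^2\tau'^2w\big).
$$

By (3.2), the last bracket has modulus at most $8j^2w/(Rr^2)$. Also $-D\tau'\ge2\nu-1/(4r^2)$ and $Dw'-w''\ge2\nu rq$. Since $g^2=w/r^2+\nu w$, we obtain

$$
L_mh\ge\tfrac12(jg^2+\nu rq)e^{-j\tau}.
$$

Solve the equation on $[R,R']$ with zero data at $R'$, apply the maximum principle, and let $R'\to\infty$. This gives a solution with $|\psi_m|\le2h/j$.

To estimate the derivative, note that $w$, $g$, $q$ and $e^{-j\tau}$ vary by bounded factors on $[r,r+r/j]$. By the mean value theorem, this interval contains a point $r_1$ with $|\psi_m'(r_1)|\le Cg(r)e^{-j\tau(r)}$. The equation gives

$$
\psi_m'(r)=e^{-\int_r^{r_1}D}\psi_m'(r_1)+\int_r^{r_1}e^{-\int_r^tD}\Big(f_m-\frac{j^2}{t^2}\psi_m\Big)dt .
$$

For the $f_m$ term, use $D\ge2q(r)$, $g\le q$ and $\nu r\le g$. For the last term, use $r_1-r\le r/j$. Each term is then at most $Cg(r)e^{-j\tau(r)}$. ∎

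### 3.3. Proof of Theorem 2

Since $\tau\ge0$, the weights $e^{|m|\tau}$ are submultiplicative in $m$. Using also $r\le g/\nu$, we get

$$
\|\psi_r\tilde\psi_r+r^{-2}\psi_\theta\tilde\psi_\theta\|_{\mathsf Y}\le2\|\psi\|_{\mathsf X}\|\tilde\psi\|_{\mathsf X},\qquad
\|b\psi_\theta\|_{\mathsf Y}\le\frac{|b|}\nu\|\psi\|_{\mathsf X}=o(1)\|\psi\|_{\mathsf X}.
$$

The bound on $P$ gives $\|P\|_{\mathsf Y}=o(1)$.

For the exponential term we use $g\ge1/r$, $r\le R(1+S)$, $v_0\le Q(R)e^{-S}$ and $w^k\le k!\,e^{2+S}$. These give, for $k\ge0$,

$$
\Big\|v_0^2\prod_{i=1}^k\psi^{(i)}\Big\|_{\mathsf Y}\le\sup_r\big(r^2v_0^2w^k\big)\prod_i\|\psi^{(i)}\|_{\mathsf X}\le CR^2Q(R)^2\,k!\prod_i\|\psi^{(i)}\|_{\mathsf X}.
$$

Complex conjugation is an isometry of $\mathsf X$. Summing the exponential series shows that $\psi\mapsto v_0^2e^{\psi+\bar\psi}\in\mathsf Y$ is bounded and Lipschitz on $\|\psi\|_{\mathsf X}\le1/8$, with constants $CR^2Q(R)^2$.

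Let $\mathcal T\psi$ be the solution from Lemma 4 with boundary value $\phi$ and with the right side of (3.1) as source. On the ball $\|\psi\|_{\mathsf X}\le\rho\le1/8$,

$$
\operatorname{Lip}\mathcal T\le C\big(\rho+R^2Q(R)^2\big)+o(1),\qquad\|\mathcal T0\|_{\mathsf X}\le C\big(R^{-1}+R^2Q(R)^2\big)+o(1).
$$

Choose $\rho$ small, then $R$ large, then $n$ large. Then $\mathcal T$ is a contraction of this ball. Let $\psi$ be its fixed point.

The function $\tilde v=v_0e^\psi$ is $C^1$ on $r\ge R$ and has no zeros. It solves (1.1) for $r>R$, where it is smooth by elliptic regularity, and it equals $v$ on $r=R$. Since $|\psi|\le\rho w\le\rho(2+S)$, we have $|\tilde v|\le2Q(R)e^{-S/2}$.

For $R$ and $n$ large, we have $|v|,|\tilde v|\le1/4$ and $q^2+\mathcal P(\varepsilon x)\ge1/2$ on $r\ge R$. Kato's inequality then gives

$$
-\Delta|v-\tilde v|+\tfrac14|v-\tilde v|\le0\qquad(r>R).
$$

The difference vanishes on $r=R$ and at infinity, so $v=\tilde v\neq0$ on $r\ge R$. On $r\le R$, we have $v\ne0$ by uniform convergence to $Q$. ∎

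### 3.4. Proof of Theorem 1, part 1

If the assertion fails, there are ground states with zeros for which $\sigma\to0$ and $\Omega\sqrt\sigma\to0$. By (2.2), $\kappa^4\ge c\,\Omega^2/\sigma$, so $\delta\le C(\Omega\sqrt\sigma)^{1/2}\to0$.

Take $v$ from Lemma 3 and put $\varepsilon^2=\Omega/(\sqrt8\kappa^3)$. Then $v$ solves (1.1), because

$$
W(z+x)^2=\big(|\varepsilon x+\varepsilon z|^2-\varepsilon^2\kappa^2\big)^2 .
$$

Here $\varepsilon\to0$ by (2.5), $\varepsilon^2\kappa^2=\delta/\sqrt8\to0$ and $b^2/\varepsilon^2=\sqrt8\,\delta\to0$. By (2.3), also $\varepsilon z\to0$. Theorem 2 now gives a contradiction. ∎

## 4. A lower bound along the ring

In Sections 4 and 5 we consider ground states with $\sigma\to0$ and $\Omega\sqrt\sigma\to\infty$, and pass to the subsequence of Lemma 3. By (2.2),

$$
\kappa\asymp\Omega^{1/2}\sigma^{-1/4}\to\infty,\qquad b\to0,\qquad\delta\asymp(\Omega\sqrt\sigma)^{1/2}\to\infty.\tag{4.1}
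$$

Recall that $\delta=b\kappa$ and $\Omega=\delta\kappa$.

By (2.3), after a rotation and a further extraction, $z=(\kappa+x_*+o(1),0)$ for some $x_*\in\mathbb R$. From now on $x$ and $y$ are scalar coordinates:

$$
X=(\kappa+x,y),\qquad r=(x^2+y^2)^{1/2},\qquad V=e^{-i(\delta y-bxy)}U .
$$

Then $V\to Q(x-x_*,y)$ locally uniformly, and

$$
-\partial_x^2V+(-i\partial_y-2bx)^2V+(1+W^2)V=|V|^2V,\qquad|V|\le C_\lambda e^{-\lambda r}\quad(\lambda<1).\tag{4.2}
$$

We will test the equation against a function that grows like $e^{3y}$. The bound on $|V|^3$ from (4.2) just fails to compensate for this growth, so we first improve it.

### 4.1. Improved decay

Let $\hat V(\xi,y)$ be the Fourier transform of $V$ in $x$. Write $V=V^{\rm lo}+V^{\rm hi}$, where $V^{\rm lo}$ contains the frequencies $|\xi|\le1/2$ and $V^{\rm hi}$ the rest.

**Lemma 5.** Let $\gamma=1/260$ and $\eta=\gamma^2$. Then

$$
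\|e^{(1+\eta)|y|}V^{\rm hi}\|_2+\|e^{(1+\eta)|y|}\mathbf 1_{\{b|y|\ge1\}}V\|_2\le C .
$$

**Proof.** Put $f(\xi)=\xi^2/(1+\xi^2)$ and

$$
\varphi(\xi,y)=(1-\gamma^2)|y|+\gamma\Big|\int_0^yf(\xi-2bt)\,dt\Big| .
$$

Direct differentiation gives, for $y\neq0$,

$$
|(\partial_y+2b\partial_\xi)\varphi|=1-\gamma^2+\gamma f(\xi),\qquad|\varphi_\xi|\le\frac\gamma{2b},\qquad|\varphi_{\xi\xi}|\le\frac\gamma b .
$$

Also $0\le\varphi\le2|y|$.

Set $Z=e^\varphi\hat V$. Pair the Fourier transform of (4.2) with $e^{2\varphi}\hat V$ and take real parts. The superexponential decay in Lemma 3 justifies the integrations by parts. Under the Fourier transform $x$ becomes $i\partial_\xi$, so $-i\partial_y-2bx$ becomes $\Pi=-i(\partial_y+2b\partial_\xi)$. The magnetic term therefore contributes

$$
\|\Pi Z\|^2-\|(1-\gamma^2+\gamma f)Z\|^2 .
$$

With $X_1=\kappa+i\partial_\xi$, we have $e^{\pm\varphi}We^{\mp\varphi}=A\mp iB$, where

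$$
A=W-\frac b{\sqrt8\kappa}\varphi_\xi^2,\qquad B=\frac b{\sqrt8\kappa}(2\varphi_\xi X_1+i\varphi_{\xi\xi}).
$$

So $W^2$ contributes $\|AZ\|^2-\|BZ\|^2$. The identity $X_1^2+y^2=\kappa^2+(\sqrt8\kappa/b)A+\varphi_\xi^2$ gives

$$
\kappa^{-2}\|X_1Z\|^2\le\Big(1+\frac{\gamma^2}{4\delta^2}\Big)\|Z\|^2+\frac{\sqrt8}\delta\|Z\|\|AZ\|\le2\|Z\|^2+\|AZ\|^2 .
$$

Hence $\|BZ\|^2\le\frac{\gamma^2}4(3\|Z\|^2+\|AZ\|^2)$, and the contribution of $W^2$ is at least $-\gamma^2\|Z\|^2$.

Since $f\le\min(1,\xi^2)$, we have $1+\xi^2-(1-\gamma^2+\gamma f)^2-\gamma^2\ge\gamma^2/2$. It follows that

$$
\tfrac12\gamma^2\|Z\|^2\le\|Z\|\,\big\|e^{2|y|}|V|^3\big\|_2\le C\|Z\| ,
$$

so $\|Z\|\le C$.

Finally, suppose that $|\xi|\ge1/2$ or $b|y|\ge1$. Then at least half of the interval between $\xi$ and $\xi-2by$ lies outside $[-\frac18,\frac18]$, and on that part $f\ge1/65$. Thus $\varphi\ge(1-\gamma^2+\gamma/130)|y|=(1+\eta)|y|$. Plancherel's theorem completes the proof. ∎

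### 4.2. An approximate solution of the transposed equation

Write $X=\kappa e^{s}(\cos\theta,\sin\theta)$. The transpose of $H$ is $H^t=(i\nabla-bX^\perp)^2+1+W^2$, and

$$
|X|^2H^t=-\partial_s^2+(i\partial_\theta-\Omega e^{2s})^2+\Omega^2e^{2s}\big(\tfrac18(e^{2s}-1)^2+\delta^{-2}\big).\tag{4.3}
$$

Put

$$
p_0(s)=(e^{2s}-1)(1+e^{2s}/8)^{1/2},\qquad p_1(s)=-(1+e^{2s}/8)^{-1/2}.
$$

**Lemma 6.** There are numbers $k=(3i+o(1))/\delta$ and holomorphic functions $p=p_0+kp_1+O(\delta^{-2})$ on $|s|<1/2$ such that, for $|s|\le1/4$,

$$
p^2-\Omega^{-1}p'-(1+k-e^{2s})^2-e^{2s}\big(\tfrac18(e^{2s}-1)^2+\delta^{-2}\big)=O(e^{-c\Omega}).
$$

**Proof.** Let $\mathcal B_\rho$ be the Banach algebra of power series $\sum c_js^j$ with norm $\sum|c_j|\rho^j$, where $\rho\in\{\frac12,1\}$. Given a small $k\in\mathbb C$ and a small bounded operator $\mathcal D$ on $\mathcal B_\rho$, we seek $(p,\Lambda)\in\mathcal B_\rho\times\mathbb C$ with

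$$
p^2-\mathcal Dp-(1+k-e^{2s})^2-\tfrac18e^{2s}(e^{2s}-1)^2+\Lambda e^{2s}=0.\tag{4.4}
$$

For $(k,\mathcal D)=(0,0)$, a solution is $(p_0,0)$. The linearization there is $(\dot p,\dot\Lambda)\mapsto2p_0\dot p+\dot\Lambda e^{2s}$. It is an isomorphism onto $\mathcal B_\rho$, because $p_0/s$ is holomorphic and zero-free in $|s|<3/2$. The implicit function theorem gives a solution that is holomorphic in $(k,\mathcal D)$ and satisfies

$$
\|(p,\Lambda)(k,\mathcal D)-(p,\Lambda)(k,0)\|\le C\|\mathcal Dp(k,0)\| .\tag{4.5}
$$

Differentiating (4.4) in $k$ gives $p(k,0)=p_0+kp_1+O(k^2)$. Evaluating (4.4) at $s=0$ then gives $\Lambda(k,0)=k^2/9+O(k^3)$.

Now work in $\mathcal B_{1/2}$ with $\mathcal D=\Omega^{-1}\partial_s\pi_N$, where $\pi_N$ is Taylor truncation at degree $N=\lfloor c\Omega\rfloor$. The norm of $\mathcal D$ is at most $2c$, which is admissible for small fixed $c$. Since $p(k,0)$ is bounded in $\mathcal B_1$, the right side of (4.5) is $O(\Omega^{-1})=o(\delta^{-2})$.

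Consequently $\delta^2\Lambda(t/\delta,\mathcal D)\to t^2/9$ locally uniformly in $t\in\mathbb C$. Hurwitz's theorem gives $t_n\to3i$ with $\Lambda(t_n/\delta,\mathcal D)=-\delta^{-2}$. Take $k=t_n/\delta$. The remaining error is $\Omega^{-1}(p-\pi_Np)'$, which is exponentially small in $N$ on $|s|\le1/4$. ∎

For $|s|\le1/4$ and $|\theta|<\pi/2$, define

$$
\Phi=\exp\Big(-i\Omega(1+k)\theta-\Omega\int_0^sp\Big),\qquad\Psi=e^{i(\delta y-bxy)}\Phi .
$$

Then $U\Phi=V\Psi$. By (4.3) and Lemma 6,

$$
|H^t\Phi|\le Ce^{-c\Omega}|\Phi|.\tag{4.6}
$$

For real $s$, the function $p_1$ is real and $\int_0^sp_0\ge cs^2$. Hence

$$
|\Phi|\le\exp\big((3+o(1))\kappa\theta+o(1)\kappa|s|-c\Omega s^2\big),\qquad|(\nabla+ibX^\perp)\Phi|\le C(1+\delta|s|)|\Phi| .
$$

Let $G=\{X_1>0,\ |s|\le2s_0,\ |y|\le2s_0\kappa\}$. On $G$ we have $\kappa|s|\le2r$ and $\kappa\theta=(1+O(s_0))y$. Also $\delta^2\le\Omega$, so the Gaussian absorbs the factor $\delta|s|$. We may therefore fix $s_0>0$ so small that, with $y_+=\max(y,0)$,

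$$
|\Phi|+|(\nabla+ibX^\perp)\Phi|\le C\exp\big((3+\tfrac\eta4)y_++o(1)r-c\Omega s^2\big)\quad\text{on }G.\tag{4.7}
$$

We also need the following expansion, uniformly for *complex* $|x|,|y|\le5/b$:

$$
\log\Psi=3y+i\sqrt8\,x-\frac3{\sqrt8}bx^2+o(|x|+|y|).\tag{4.8}
$$

To see this, put $(x',y')=b(x,y)$. On bounded subsets of $\mathbb C^2$ we have $\delta s=x'+O(\delta^{-1})$ and $\delta^2\theta=\delta y'-x'y'+O(\delta^{-1})$. Moreover $b\Omega=\delta^2$, $p_0'(0)=6/\sqrt8$ and $p_1(0)=-\sqrt8/3$. Thus $b\log\Psi\to3y'+i\sqrt8x'-\frac3{\sqrt8}x'^2$ locally uniformly. Both sides vanish at the origin, so Cauchy's estimates give (4.8).

### 4.3. The pairing does not vanish

Fix a smooth cutoff $0\le\chi\le1$, equal to one on $[-1,1]$ and supported in $(-2,2)$. Define

$$
J(y)=\int\mathbf 1_G\,\chi(s/s_0)\,|V|^2V\,\Psi\,dx .
$$

**Lemma 7.** The functions $J$ converge in $L^1(\mathbb R)$ to a function with nonzero integral.

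**Proof.** We first show that

$$
\int|J(y)|e^{\eta|y|/4}dy\le C.\tag{4.9}
$$

Write $Y=|y|$. The range $Y\le1$ is immediate from (4.2) and (4.7).

*The range $Y\ge1/b$.* By (4.7),

$$
|V|^3|\Psi|e^{\eta Y/4}\le C\big(e^{(1+\eta)Y}|V|\big)\big(|V|^2e^{(2-\eta/2)Y+o(1)r}\big).
$$

Both factors are bounded in $L^2$ on this range, by Lemma 5 and (4.2).

*The range $1\le Y\le1/b$.* Introduce the entire function

$$
\zeta(x)=(2\pi Y)^{-1/2}\int_{-3Y}^{3Y}e^{-(x-x')^2/(2Y)}dx' .
$$

For real $x,t$ it satisfies $0\le\zeta(x)\le1$ and $|\zeta(x+it)|\le e^{t^2/(2Y)}\zeta(x)$. Also $1-\zeta\le e^{-Y/2}$ on $[-2Y,2Y]$, and $\zeta(\pm4Y)\le e^{-Y/2}$.

Since $1/b=o(\kappa)$, the cutoffs in $J$ equal one for $|x|\le4Y$. On $G$ we have $|V|^3|\Psi|\le Ce^{3.1Y-2.9r}$. Treating $|x|\le2Y$ and $|x|\ge2Y$ separately, we find

$$
J(y)=\int_{-4Y}^{4Y}\zeta\,\Psi\,|V|^2V\,dx+O(e^{-Y/4}).\tag{4.10}
$$

Let $|\xi|\le3/2$, $|x|\le4Y$ and $0\le t\le Y/2$. Then $bt\le1/2$. Since $\sqrt8-\frac32-\frac3{2\sqrt8}-\frac14>\frac12$, (4.8) gives

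$$
\big|\zeta(x+it)\Psi(x+it,y)e^{i\xi(x+it)}\big|\le\zeta(x)\,e^{(3+o(1))Y-t/2}.
$$

Moving the contour to $\operatorname{Im}x=Y/2$, and including the two vertical sides, we obtain

$$
\Big|\int_{-4Y}^{4Y}\zeta\,\Psi\,e^{i\xi x}dx\Big|\le Ce^{2.8Y}.
$$

The Fourier transform of $|V^{\rm lo}|^2V^{\rm lo}(\cdot,y)$ is supported in $|\xi|\le3/2$. Its $L^1$ norm is at most $C\|V(\cdot,y)\|_2^3\le Ce^{-2.9Y}$. So $|V^{\rm lo}|^2V^{\rm lo}$ contributes $O(e^{-Y/10})$ to the integral in (4.10).

For the remainder, note that $|V|+|V^{\rm lo}|\le C_\lambda e^{-\lambda Y}$ for every $\lambda<1$. Hence

$$
\big||V|^2V-|V^{\rm lo}|^2V^{\rm lo}\big|\le C_\lambda e^{-2\lambda Y}|V^{\rm hi}| .
$$

By (4.8), with $\lambda$ close to one, the remainder contributes at most $Ce^{(1+\eta/2)Y}\|V^{\rm hi}(\cdot,y)\|_2$. Lemma 5 and the Cauchy–Schwarz inequality now give (4.9).

*The limit.* By (4.2), (4.7), (4.8) and dominated convergence,

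$$
J(y)\to e^{i\sqrt8x_*}e^{3y}F(y),\qquad F(y)=\int Q^3(x,y)e^{i\sqrt8x}dx ,
$$

pointwise, and boundedly on compact sets. By (4.9) and Fatou's lemma, the limit is integrable and the convergence holds in $L^1$.

For $\sqrt8<t<3$, integration in polar coordinates gives

$$
\int e^{ty}F(y)\,dy=2\pi\int_0^\infty Q(r)^3I_0\big(r\sqrt{t^2-8}\big)\,r\,dr ,
$$

where $I_0$ is the modified Bessel function. Let $t\uparrow3$, using the dominating function $(1+e^{3y})|F|$ on the left. Since $I_0\ge1$, we get $\int e^{3y}F\ge\int_{\mathbb R^2}Q^3>0$. ∎

### 4.4. Points where $U$ is not too small

Put $d(T)=\min(T,\sqrt{T/b})$.

**Proposition 8.** There are constants $T_0,C$ such that, for large $n$, every $T\in[T_0,s_0\kappa]$ and either sign, some point of $G$ satisfies

$$
T\le\pm y\le2T,\qquad\kappa|s|\le Cd(T),\qquad|U|\ge e^{-CT}.
$$

**Proof.** The map $u\mapsto\overline{u(x_1,-x_2)}$ preserves ground states and our normalizations. So it suffices to treat the plus sign.

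Let $\chi_T=\mathbf 1_G\,\chi(s/s_0)\chi(y/T)$. This function is smooth and compactly supported, with uniformly bounded derivatives. By Lemma 7 and (2.1), if $T_0$ is large, then

$$
c\le\Big|\int\chi(y/T)J(y)\,dy\Big|=\Big|\int U\,H^t(\chi_T\Phi)\Big| ,
$$

where

$$
H^t(\chi_T\Phi)=\chi_TH^t\Phi-2\nabla\chi_T\cdot(\nabla+ibX^\perp)\Phi-(\Delta\chi_T)\Phi .
$$

We estimate these terms by (4.6) and (4.7). The first term, and the derivative terms on $|s|\ge s_0$, contribute $O(e^{C\kappa-c\Omega})$. This tends to zero because $\Omega/\kappa\to\infty$. The derivative terms on $-2T\le y\le-T$ contribute $O(e^{-T/2})$.

After enlarging $T_0$, the region $G_T=G\cap\{T\le y\le2T\}$ must therefore contribute a fixed positive amount. Since $\int|U|^{1/2}e^{o(1)r}\le C$, this means

$$
c\le Ce^{8T}\max_{G_T}\big(|U|^{1/2}e^{-c\Omega s^2}\big).
$$

At a maximum point we get $|U|\ge e^{-CT}$ and $b(\kappa s)^2=\Omega s^2\le CT$. The decay in (4.2) then also gives $\kappa|s|\le2r\le CT$. ∎

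## 5. The winding number

Use coordinates $t=(t_1,t_2)=(\kappa s,\kappa\theta)$ on the universal cover of the punctured plane. Put

$$
h=e^{-i\Omega\theta}U,\qquad m=e^{2t_1/\kappa},\qquad\alpha=\delta(m-1).
$$

Equation (2.1) becomes

$$
\mathcal Hh:=-\partial_1^2h+(-i\partial_2-\alpha)^2h+m(1+\alpha^2/8)h=m|h|^2h .\tag{5.1}
$$

We have $h(t_1,t_2+2\pi\kappa)=e^{-2\pi i\Omega}h(t)$. On $\Sigma=\{|t_1|\le\kappa,\ |t_2|\le\frac32\pi\kappa\}$, (4.2) gives $|h|\le Ce^{-c|t|}$. On bounded sets $\Omega\theta=\delta y-bxy+o(1)$, so $h\to Q(t_1-x_*,t_2)$ locally uniformly.

### 5.1. Holomorphic extension

**Lemma 9.** For every $K$ there are $T_1,c,C>0$ with the following property for large $n$. Suppose that $T:=|t_2^0|\in[T_1,\pi\kappa]$ and $|t_1^0|\le Kd(T)$. Then:

- (a) $h(t_1^0,\cdot)$ extends holomorphically to the disc of radius $cT$ about $t_2^0$;
- (b) $h(\cdot,t_2^0)$ extends holomorphically to the disc of radius $c\,d(T)$ about $t_1^0$.

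Both extensions are bounded by $C$.

**Proof.** Let $S_\rho$ be the square with centre $t^0$ and half-side $\rho$. Since $d(T)\le\kappa\sqrt{\pi/\delta}=o(\kappa)$, we have $S_{T/4}\subset\Sigma$, and $|h|\le Ce^{-cT}$ on $S_{T/4}$.

(a) On $\Sigma$ we have $m\asymp1$. Thanks to the term $m\alpha^2/8$, the quadratic form of $\mathcal H$ controls the ordinary $H^1$ norm of functions supported in $\Sigma$, with a uniform constant. For a real cutoff $\omega$ and smooth $f$,

$$
\langle\omega f,\mathcal H(\omega f)\rangle=\operatorname{Re}\langle\omega^2f,\mathcal Hf\rangle+\|f\nabla\omega\|_2^2 .
$$

So, for $\rho<\rho'\le T/4$,

$$
\|f\|_{H^1(S_\rho)}\le C\Big(\frac{\|f\|_{L^2(S_{\rho'})}}{\rho'-\rho}+\|\mathcal Hf\|_{L^2(S_{\rho'})}\Big).\tag{5.2}
$$

Put $\rho_0=T/8$ and

$$
M_l=\sup_{\rho_0/2\le\rho<\rho_0}(\rho_0-\rho)^l\|\partial_2^lh\|_{H^1(S_\rho)} .
$$

By (5.2), $M_0\le Ce^{-cT}$.

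The coefficients of (5.1) do not depend on $t_2$. Apply (5.2) to $\partial_2^lh$ with $\rho'=\rho+(\rho_0-\rho)/(l+1)$, and expand $\partial_2^l(h^2\bar h)$ by Leibniz's rule. When all derivatives fall on one factor, use $\rho_0\|h\|_{L^\infty(S_{\rho_0})}^2\le C$. For the other terms, use $H^1\subset L^6$, whose constant is uniform on squares of side at least one. This gives, for $l\ge1$,

$$
M_l\le ClM_{l-1}+C\sum_{\substack{i+j+k=l\\ i,j,k<l}}\frac{l!}{i!\,j!\,k!}M_iM_jM_k .
$$

We have $\sum_{i+j+k=l}[(i+1)(j+1)(k+1)]^{-2}\le C(l+1)^{-2}$. If $T_1$ is large, then $M_0$ is small, and induction yields

$$
M_l\le M_0C_1^l\,l!/(l+1)^2
$$

for a fixed $C_1$. On a unit square, $\|f\|_\infty\le C(\|f\|_{H^1}+\|\partial_2f\|_{H^1})$. Hence $|\partial_2^lh|\le C(C/T)^l\,l!$ on $S_{\rho_0/2}$, which proves (a).

(b) Write $d=d(T)$ and $t=t^0+d(\xi_1,\xi_2)$. Set

$$
\tilde\alpha=\frac{d\alpha}T,\qquad\tilde P=m\Big(\frac{d^2}{T^2}+\frac{\tilde\alpha^2}8\Big).
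$$

For complex $|\xi_1|\le1$ we have $|\alpha|\le Cbd$. Since $bd^2\le T$ and $d\le T$, the holomorphic functions $m,\tilde\alpha,\tilde P$ are uniformly bounded there. They are real for real $\xi_1$, and then $\tilde P\ge0$.

Add two variables by setting $Z_\pm=d\,h(t)\,e^{iT\xi_3\pm T\xi_4}$. By (5.1), with derivatives now taken in $\xi$,

$$
\big[-\partial_1^2-(\partial_2-\tilde\alpha\partial_3)^2-(1+\tilde P)\partial_3^2-\partial_4^2\big]Z_\pm=m\,Z_+\overline{Z_-}\,Z_\pm .
$$

The operator on the left is real and uniformly elliptic. On a fixed small ball in $\mathbb R^4$, we have $|Z_\pm|\le CTe^{-cT+T|\xi_4|}\le C$. Apply (F3) to the real and imaginary parts of $Z_\pm$, and restrict to $\xi_2=\xi_3=\xi_4=0$. ∎

**Lemma 10.** Let $I\subset\mathbb R$ be a compact interval of length at most $A\rho$. Let $F$ be holomorphic in the complex $\rho$-neighbourhood of $I$, with no zeros on $I$. Suppose that $|F|\le e^N$ there and that $\max_I|F|\ge e^{-N}$, where $N\ge1$. Then the increment of $\arg F$ along $I$ has modulus at most $C(A)N$.

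**Proof.** Multiply $F$ by a constant phase so that $F(t_0)\ge e^{-N}$ at some $t_0\in I$. The function $F(t)+\overline{F(\bar t)}$ is holomorphic, bounded by $2e^N$, and at least $2e^{-N}$ at $t_0$. The Green function of the neighbourhood is at least $c(A)$ on $I\times I$. By the Poisson–Jensen inequality, $\operatorname{Re}F$ has at most $2N/c(A)$ zeros on $I$. On each interval free of these zeros, $\arg F$ changes by at most $\pi$. ∎

### 5.2. Proof of Theorem 1, part 2

Fix a large constant $\bar T$. Put $L_j=8^j\bar T$ for $0\le j\le j_*$, where $j_*$ is the largest index with $L_{j_*}\le s_0\kappa$. Proposition 8 gives points $P_j^\pm$ at which

$$
L_j/2<\pm t_2<3L_j,\qquad|t_1|\le Cd(L_j),\qquad|h|\ge e^{-CL_j}.
$$

By Lemma 3 the zeros of $h$ are isolated. After moving these points slightly and enlarging $C$, we may assume that the coordinate lines through them contain no zeros. We build $\Gamma$ from three kinds of pieces.

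*The core.* Join $P_0^-$ to $P_0^+$ by a straight segment. This segment lies in a fixed bounded set, on which $h$ converges uniformly to a positive function. So $h\ne0$ on it, and the increment of $\arg h$ is $o(1)$.

*The intermediate scales.* For $j<j_*$, go from $P_j^\pm$ to $P_{j+1}^\pm$ first in the $t_1$ direction and then in the $t_2$ direction. The two segments have lengths $O(d(L_j))$ and $O(L_j)$ respectively. Along both we have $|t_2|\asymp L_j$ and $|t_1|\le Kd(|t_2|)$, with $K$ independent of $\bar T$. Each has an endpoint at which $|h|\ge e^{-CL_j}$. By Lemmas 9 and 10, the increment of $\arg h$ on each is $O(L_j)$.

*The far side.* Go from $P_{j_*}^+$ to $P_{j_*}^-+(0,2\pi\kappa)$, first in the $t_2$ direction and then in the $t_1$ direction. By the quasi-periodicity of $h$, Lemma 9 applies along both segments with $T\asymp\kappa$. Each has an endpoint at which $|h|\ge e^{-C\kappa}$. By Lemma 10, the increments are $O(\kappa)$.

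Together these pieces form a path along which $\theta$ is nondecreasing and increases by $2\pi$. No two radial segments share an angle. The path therefore projects to a Jordan curve $\Gamma$ around the origin, on which $u\ne0$. Along it,

$$
|s|\le Cd(\kappa)/\kappa\le C\delta^{-1/2}\le C(\Omega\sqrt\sigma)^{-1/4},
$$

which is the required distance from the unit circle.

The total increment of $\arg h$ is $O(\kappa+\sum_jL_j)=O(\kappa)$. Since $U=e^{i\Omega\theta}h$, (4.1) gives

$$
\deg(u,\Gamma)=\Omega+O(\kappa)=\Omega+O(\Omega^{1/2}\sigma^{-1/4}).
$$

We have shown that every sequence of ground states with $\sigma\to0$ and $\Omega\sqrt\sigma\to\infty$ has a subsequence along which the zeros are isolated and these two estimates hold with some constant. Uniform constants $\sigma_0,C_*,C$ therefore exist. Otherwise the choices $\sigma_0=1/n$ and $C_*=C=n$ would produce a sequence with no such subsequence.

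Finally, enlarge $C_*$ so that $C\Omega^{1/2}\sigma^{-1/4}\le\Omega/2$. Then $\deg(u,\Gamma)\ge\Omega/2>0$. This degree is the sum of the degrees of the finitely many zeros inside $\Gamma$, so at least one of them has positive degree. ∎

## References

1. Y. Guo, Y. Li, Y. Luo, *Ground states of attractive Bose gases in rotating anharmonic traps*, arXiv:2210.08512.
2. Y. Guo, Y. Li, Y. Luo, S. Peng, *Qualitative properties of normalized solutions for magnetic Gross–Pitaevskii equations with anharmonic potentials*, arXiv:2310.00556 (revised version).
3. Y. Guo, Y. Luo, W. Yang, *The nonexistence of vortices for rotating Bose–Einstein condensates with attractive interactions*, Arch. Ration. Mech. Anal. 238 (2020), 1231–1281.
4. Y. Guo, *The nonexistence of vortices for rotating Bose–Einstein condensates in non-radially symmetric traps*, arXiv:2010.05592.
5. M. Correggi, Y. Guo, Y. Luo, *From giant vortex states to bright solitons in rapidly rotating Bose–Einstein condensates with attractive interactions*, arXiv:2611.27928.
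6. Y. Guo, R. Seiringer, *On the mass concentration for Bose–Einstein condensates with attractive interactions*, Lett. Math. Phys. 104 (2014).
7. M. Lewin, P. T. Nam, N. Rougerie, *Blow-up profile of rotating 2D focusing Bose gases*, arXiv:1802.01854.
8. C. Foias, R. Temam, *Gevrey class regularity for the solutions of the Navier–Stokes equations*, J. Funct. Anal. 87 (1989).
9. L. Erdős, *Gaussian decay of the magnetic eigenfunctions*, Geom. Funct. Anal. 6 (1996).
10. S. Nakamura, *Gaussian decay estimates for the eigenfunctions of magnetic Schrödinger operators*, Comm. Partial Differential Equations 21 (1996).
11. A. Martinez, *An Introduction to Semiclassical and Microlocal Analysis*, Springer, 2002.
12. H. Donnelly, C. Fefferman, *Nodal sets of eigenfunctions on Riemannian manifolds*, Invent. Math. 93 (1988).
13. M. I. Weinstein, Comm. Math. Phys. 87 (1983); M. K. Kwong, Arch. Ration. Mech. Anal. 105 (1989); P.-L. Lions, Ann. Inst. H. Poincaré Anal. Non Linéaire 1 (1984).
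14. A. Friedman, *On the regularity of the solutions of nonlinear elliptic and parabolic systems of partial differential equations*, J. Math. Mech. 7 (1958); C. B. Morrey, *On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations I*, Amer. J. Math. 80 (1958).
15. D. Sullivan, *Combinatorial invariants of analytic spaces*, in Lecture Notes in Math. 192, Springer, 1971.
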